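\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hc}{H(\mathrm{curl},\R^3)}
\newcommand{\bE}{\bm E}\newcommand{\bH}{\bm H}\newcommand{\bV}{\bm V}
\newcommand{\bG}{\bm G}\newcommand{\bU}{\bm U}\newcommand{\bW}{\bm W}
\newcommand{\bY}{\bm Y}\newcommand{\bF}{\bm F}\newcommand{\bP}{\bm\Psi}
\newcommand{\ba}{\bm a}\newcommand{\bff}{\bm f}\newcommand{\by}{\bm y}
\newcommand{\bn}{\bm\nu}\newcommand{\bo}{\bm\omega}

\begin{document}

\title{The enclosure method for a single electromagnetic wave in time domain:
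a proof without reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Ikehata's two formulae for the detection of a perfect
conductor from one electromagnetic wave observed during a finite time.
The first formula yields the distance to the obstacle, and the second involves its
curvatures and the orientation of the source. The indicator function is bounded
from above and below by means of two trial fields, namely the incident electric
and magnetic fields multiplied by an exponential of the distance to the obstacle.
The two bounds have the same leading term. No reflection principle and no
regularity estimate for the scattered field is needed. The second formula is
obtained for a $C^2$ boundary in place of a $C^4$ one, and for every orientation
of the source.

\medskip\noindent
AMS: 35R30, 35L50, 35Q61, 78A46, 78M35
\end{abstract}

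\section{Introduction}

This paper is concerned with an inverse obstacle problem for Maxwell's equations
in which an antenna emits one wave and records the echo for a finite time.
Ikehata \cite{IEM} showed that the distance to a perfectly conducting obstacle and
information on its curvatures can be read off from this record. Our purpose is to
prove his results by an elementary argument.

We begin with the setting. The obstacle is a nonempty bounded open set
$D\subset\R^3$ with $C^2$ boundary and connected exterior
$\Omega=\R^3\setminus\overline D$. Its outer unit normal is $\bn$.
The antenna is an open ball $B$ with centre $p$ and radius $\eta$ such that
$\overline B\subset\Omega$. Fix constants $\epsilon,\mu,T>0$, a unit vector $\ba$,
and a real function $f\in H^1(0,T)$ with $f(0)=0$. The fields $\bE$ and $\bH$ solve
\begin{equation}\label{maxwell}
\left\{
\begin{array}{ll}
\epsilon\,\partial_t\bE-\nabla\times\bH=f(t)\chi_B(x)\ba & \text{in }\Omega\times\,]0,T[,\\[1mm]
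\mu\,\partial_t\bH+\nabla\times\bE=\bm0 & \text{in }\Omega\times\,]0,T[,\\[1mm]
\bn\times\bE=\bm0 & \text{on }\partial D\times\,]0,T[,\\[1mm]
\bE|_{t=0}=\bH|_{t=0}=\bm0 & \text{in }\Omega,
\end{array}\right.
\end{equation}
where $\chi_B$ is the characteristic function of $B$. As in \cite{IEM}, we take the
semigroup solution \cite{DL}. It lies in $C^1([0,T];L^2(\Omega)^6)$, and for each $t$
both curls are in $L^2(\Omega)^3$ and the tangential trace of $\bE$ is zero.

\medskip\noindent
{\bf Problem.} What can be computed about $D$ from the values of $\bE$ on
$B\times\,]0,T[$\,?
\medskip

The enclosure method, which originates in \cite{I1} and was applied to the scalar
wave equation in \cite{IE}, answers such questions through the behaviour of an
indicator function of a large parameter $\tau$. In \cite{IEM} this function is
written as the sum of the energy of the incident field inside $D$, the energy of
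the scattered field outside $D$, and a small remainder. The difficult step is to
show that the two energies are asymptotically equal. For this, \cite{IEM} develops
a reflection principle for the Maxwell system across a curved $C^4$ surface,
estimates the Jacobian matrices of the incident and scattered fields, and adapts an
argument of Lax and Phillips \cite{LP}. Reflection and a $C^4$ boundary are used
again for the Leontovich condition in \cite{IA}. For scalar waves, see \cite{IH}
for the reflection argument and \cite{KK} for an approach through asymptotic
solutions. We replace this whole step by two inequalities, each proved in a few lines.

\subsection{Statement of the results}

For $\tau>0$ put $\kappa=\tau\sqrt{\mu\epsilon}$ and
\[
\tilde f(\tau)=\int_0^Te^{-\tau t}f(t)\,dt,\qquad
\bff=-\frac{\tau}{\epsilon}\tilde f(\tau)\chi_B\ba,\qquad
\bW_e=\int_0^Te^{-\tau t}\bE(\cdot,t)\,dt .
\]
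Let $\Hc$ be the space of real $L^2$ vector fields with curl in $L^2$. The
{\it incident field} $\bV\in\Hc$ is the unique weak solution of
\begin{equation}\label{V}
\frac1{\mu\epsilon}\nabla\times\nabla\times\bV+\tau^2\bV+\bff=\bm0\quad\text{in }\R^3,
\end{equation}
and the {\it indicator function} is
\[
I(\tau)=\int_B\bff\cdot(\bW_e-\bV)\,dx .
\]
The two theorems below share the hypotheses
\begin{equation}\label{hyp}
\liminf_{\tau\to\infty}\tau^\gamma|\tilde f(\tau)|>0\ \text{ for some }\gamma\in\R,
\qquad T>2\sqrt{\mu\epsilon}\,\dist(D,B).
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{hyp}. Then $I(\tau)>0$ for all large $\tau$, and
\begin{equation}\label{F1}
\lim_{\tau\to\infty}\frac1\tau\log I(\tau)=-2\sqrt{\mu\epsilon}\,\dist(D,B).
\end{equation}
\end{theorem}

Let $d=\dist(p,D)$, so that $\dist(D,B)=d-\eta$, and let
$\Lambda=\{q\in\partial D:|q-p|=d\}$ be the set of first reflection points.
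For $q\in\Lambda$ we have $\bn_q=(p-q)/d$. Let $S_q$ be the shape operator of
$\partial D$ at $q$ with respect to $\bn_q$. This means that near $q$ the surface is
parametrized by
\begin{equation}\label{graph}
z(u)=q+u+\left(\tfrac12S_qu\cdot u+o(|u|^2)\right)\bn_q,\qquad u\in T_q\partial D .
\end{equation}
Set $A_q=d^{-1}\mathrm{Id}-S_q$. This is the difference of the shape operators of
the sphere $|x-p|=d$ and of $\partial D$, written
$S_q(\partial B_{d_{\partial D}(p)}(p))-S_q(\partial D)$ in \cite{IEM}.
From \eqref{graph} and $p=q+d\bn_q$ we get
\begin{equation}\label{taylor}
|z(u)-p|=d+\tfrac12A_qu\cdot u+o(|u|^2).
\end{equation}
Since $q$ is a nearest point, $A_q\ge0$.

\begin{theorem}\label{T2}
Assume \eqref{hyp}. Suppose that $\Lambda$ is finite and that $\det A_q>0$ for
every $q\in\Lambda$. Then
\begin{equation}\label{F2}
\lim_{\tau\to\infty}
\frac{\tau^2e^{2\tau\sqrt{\mu\epsilon}\,\dist(D,B)}}{\tilde f(\tau)^2}\,I(\tau)
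=\frac{\pi}{2\mu\epsilon^3}\left(\frac\eta d\right)^2\Sigma,
\end{equation}
where
\[
\Sigma=\sum_{q\in\Lambda}\frac{1-(\ba\cdot\bn_q)^2}{\sqrt{\det A_q}} .
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{IEM}, except that two hypotheses of the
second have been removed. There $\partial D$ is $C^4$, and
$|\ba\cdot\bn_q|\ne1$ is required for some $q\in\Lambda$.

\begin{remark}
Formula (1.10) in the arXiv version of \cite{IEM} has the constant
$\pi/(2\epsilon^2)$, which agrees with ours only when $\mu\epsilon=1$. The reason is
that the factor $1/(\mu\epsilon)$ in (2.16) of that paper is omitted in its (2.17).
The constant in \eqref{F2} is the corrected one. It is also what one finds by
formally letting the admittance tend to infinity in \cite[(1.13)]{IA}.
\end{remark}

The procedure of \cite{IEM} for finding curvatures now applies to $C^2$ obstacles.

\begin{corollary}
Let $q\in\Lambda$ be known, with $\ba\times\bn_q\ne\bm0$, and let $0<d_1<d_2<d$.
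The indicator functions of two antennas centred at $q+d_j\bn_q$, $j=1,2$, each
satisfying \eqref{hyp}, determine the mean curvature $H_{\partial D}(q)$ and the
Gauss curvature $K_{\partial D}(q)$.
\end{corollary}

Indeed, $q$ is the only first reflection point for either antenna, and
$d_j^{-1}\mathrm{Id}-S_q>A_q\ge0$. Hence \eqref{F2} gives the two numbers
$\det(d_j^{-1}\mathrm{Id}-S_q)=d_j^{-2}-2d_j^{-1}H_{\partial D}(q)+K_{\partial D}(q)$.

The idea of the proof can be seen for a half-space $\{s<0\}$ and an incident profile
$e^{\kappa s}$. The mirror image $e^{-\kappa s}$ of this profile is obtained simply
by multiplying it by $e^{-2\kappa s}$. For a curved obstacle we therefore multiply
the incident fields by $e^{-2\kappa\dist(x,D)}$. The products serve only as trial
fields in energy inequalities, so they need not satisfy any equation and Lipschitz
regularity is enough.

The explicit form of $\bV$, the interpretation of $I(\tau)$ as an energy, and the
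use of the Laplace method come from \cite{IEM}; all are derived again below.
Enclosing an energy between two complementary bounds is a classical idea, see
Prager and Synge \cite{PS} and, for Maxwell-type equations, \cite{AMMNR}.
Exponentials of distance functions are familiar weights in decay estimates
\cite{Ag}. What we add is the above choice of trial fields, for which the two bounds
coincide to leading order.

The paper is arranged as follows. In Section 2 we compute $\bV$ and the energies of
the trial fields. In Section 3 we show that $\tau^{-2}I(\tau)$ is essentially the
squared distance from $\bV$ to a subspace, which gives the upper bound and
Theorem \ref{T1}. Section 4 contains the sharp lower bound and the proof of
Theorem \ref{T2}.

\section{The incident field and the trial fields}

For an open set $\mathcal O$ we write
\[
\langle\bU,\bP\rangle_{\mathcal O}
=\int_{\mathcal O}\left(\bU\cdot\bP+\kappa^{-2}\,\nabla\times\bU\cdot\nabla\times\bP\right)dx,
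\qquad\|\bU\|_{\mathcal O}^2=\langle\bU,\bU\rangle_{\mathcal O},
\]
and we drop the subscript when $\mathcal O=\R^3$. The weak form of \eqref{V} is then
\begin{equation}\label{weakV}
\tau^2\langle\bV,\bP\rangle=-\int_B\bff\cdot\bP\,dx\qquad\text{for all }\bP\in\Hc .
\end{equation}
Put $\bG=\kappa^{-1}\nabla\times\bV$, which is a multiple of the incident magnetic
field. By \eqref{V},
\begin{equation}\label{system}
\nabla\times\bV=\kappa\bG,\qquad\nabla\times\bG=-\kappa\bV
\qquad\text{in }\R^3\setminus\overline B .
\end{equation}

\subsection{Explicit formulae outside $B$}

Let $\phi\in H^2(\R^3)$ be the solution of $(\kappa^2-\Delta)\phi=\chi_B$. Then
\[
\bV=\mu\tau\tilde f(\tau)\left(\phi\,\ba-\kappa^{-2}\nabla(\ba\cdot\nabla\phi)\right),
\]
because the right-hand side lies in $\Hc$ and satisfies \eqref{V} by the identity
$\nabla\times\nabla\times=\nabla\nabla\cdot-\Delta$.
Write $r=|x-p|$ and $\bo=(x-p)/r$. For $r>\eta$, integration over the spheres
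$|x'-p|=t$, with $\ell=|x-x'|$ as the variable on each sphere, gives
\[
\phi(x)=\int_B\frac{e^{-\kappa|x-x'|}}{4\pi|x-x'|}\,dx'
=\int_0^\eta\frac t{2r}\int_{r-t}^{r+t}e^{-\kappa\ell}\,d\ell\,dt
=\frac{e^{-\kappa r}}{\kappa r}\int_0^\eta t\sinh(\kappa t)\,dt .
\]
Introduce the amplitude
\begin{equation}\label{c}
c=\frac{\mu\tau\tilde f(\tau)}{\kappa}\int_0^\eta t\sinh(\kappa t)\,dt
=\frac{\eta\,\tilde f(\tau)\,e^{\kappa\eta}}{2\epsilon\tau}\left(1+O(\tau^{-1})\right).
\end{equation}
Taking the curl of $\bV$ and then using $\bV=-\kappa^{-1}\nabla\times\bG$, we find
for $r>\eta$
\begin{equation}\label{explicit}
\begin{gathered}
\bG=c\,e^{-\kappa r}\bm g,\qquad
\bV=c\,e^{-\kappa r}\left(\bo\times\bm g-\kappa^{-1}\nabla\times\bm g\right),\\
\text{where }\ \bm g=\left(\frac1r+\frac1{\kappa r^2}\right)\ba\times\bo .
\end{gathered}
\end{equation}
Thus each $\bY\in\{\bV,\bG\}$ has the form
\begin{equation}\label{form}
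\bY=c\,e^{-\kappa r}\left(\by+\kappa^{-1}\by_1+\kappa^{-2}\by_2\right),\qquad
\by\cdot\bo=0,\qquad|\by|=\frac{|\ba\times\bo|}{r},
\end{equation}
with $\by,\by_1,\by_2$ independent of $\tau$ and smooth in $\R^3\setminus\{p\}$.

\subsection{Two lemmas on the trial fields}

Fix $\zeta\in C_0^\infty(\R^3\setminus\overline B)$ equal to $1$ near $\overline D$,
and define
\[
\rho(x)=\dist(x,D),\qquad w=\zeta e^{-2\kappa\rho},\qquad\Phi=r+2\rho .
\]
The trial fields are $w\bV$ and $w\bG$. They are Lipschitz with compact support, so
they belong to $\Hc$. On $D$ they coincide with $\bV$ and $\bG$.

The triangle inequality gives $r+\rho\ge d$, and hence $\Phi\ge d+\rho$. Therefore
\begin{equation}\label{phase}
\Phi\ge d,\quad\text{with equality exactly on }\Lambda .
\end{equation}
By \eqref{form},
$w\bY=c\,e^{-\kappa\Phi}\zeta(\by+\kappa^{-1}\by_1+\kappa^{-2}\by_2)$.
Since $|\nabla\Phi|\le3$ almost everywhere, the product rule yields
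\begin{equation}\label{density}
\begin{gathered}
|w\bY|^2+\kappa^{-2}|\nabla\times(w\bY)|^2
=c^2e^{-2\kappa\Phi}\left(h+O(\kappa^{-1})\right),\\
\text{where }\ h=\zeta^2\left(|\by|^2+|\nabla\Phi\times\by|^2\right).
\end{gathered}
\end{equation}
This holds almost everywhere on $\supp\zeta$, with a uniform remainder, and $h$ is
bounded.

\begin{lemma}\label{L1}
For each $\delta>0$ there are constants $C,C_\delta>0$ such that, for $\kappa\ge1$,
\[
\|w\bV\|^2\le C\,c^2e^{-2\kappa d},\qquad
\|\bV\|_D^2\ge C_\delta\,c^2e^{-2\kappa(d+\delta)} .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{phase} and \eqref{density}. For the second,
choose a closed ball in the nonempty open set $D\cap\{r<d+\delta\}$ which misses the
line $p+\R\ba$. On this ball $|\ba\times\bo|/r$ has a positive lower bound. Now use
$\|\bV\|_D^2\ge\int_D|\bG|^2dx$ and \eqref{explicit}.
\end{proof}

The next lemma says that both trial fields carry the same energy on both sides of
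$\partial D$, to leading order.

\begin{lemma}\label{L2}
Let $\Lambda$ be finite and $\det A_q>0$ for all $q\in\Lambda$. For
$\bY\in\{\bV,\bG\}$ and $\mathcal O\in\{D,\Omega\}$ we have, as $\tau\to\infty$,
\[
\|w\bY\|_{\mathcal O}^2=\frac{c^2e^{-2\kappa d}}{\kappa^2}
\left(\frac{\pi\Sigma}{d^2}+o(1)\right).
\]
\end{lemma}

\begin{proof}
By \eqref{density}, we have to find the limit of
\begin{equation}\label{laplace}
\kappa^2\int_{\mathcal O\cap\supp\zeta}e^{-2\kappa(\Phi-d)}\left(h+O(\kappa^{-1})\right)dx .
\end{equation}
By \eqref{phase} and compactness, the part outside any fixed neighbourhood of
$\Lambda$ is exponentially small. So it suffices to work near one point
$q\in\Lambda$.

Use the normal coordinates $x=z(u)+s\,\bn_{z(u)}$, with $z$ as in \eqref{graph}.
Since $\partial D$ is $C^2$, these are $C^1$ coordinates near $q$ with Jacobian $1$
at $q$, and $s$ is the signed distance to $\partial D$, with
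$\nabla s=\bn_{z(u)}$; see \cite[Section 14.6]{GT}. Thus $D$ and $\Omega$ correspond
to $s<0$ and $s>0$, and $\rho=\max(s,0)$.

As $x\to q$ we have $\partial_sr=\bo\cdot\bn_{z(u)}\to-1$, so that
$r=|z(u)-p|-s+o(|s|)$. Combining this with \eqref{taylor} and
$-s+2\max(s,0)=|s|$, we obtain
\begin{equation}\label{expand}
\Phi-d=\tfrac12A_qu\cdot u+|s|+o(|u|^2+|s|).
\end{equation}
Moreover, $\nabla\Phi=\bo+2\nabla\rho$ tends to $-\bn_q$ as $x\to q$ in $D$, and to
$\bn_q$ as $x\to q$ in $\Omega$. Since $\by(q)\perp\bn_q$, in either case
\[
h(x)\longrightarrow2|\by(q)|^2=\frac{2\left(1-(\ba\cdot\bn_q)^2\right)}{d^2}.
\]

The operator $A_q$ is positive definite. Hence \eqref{expand} gives
$\Phi-d\ge\frac14A_qu\cdot u+\frac12|s|$ in a small neighbourhood of $q$.
Substitute $u=\kappa^{-1/2}u'$ and $s=\pm\kappa^{-1}s'$, which absorbs the factor
$\kappa^2$. By dominated convergence, the contribution of this neighbourhood to
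\eqref{laplace} tends to
\[
2|\by(q)|^2\int_{\R^2}e^{-A_qu'\cdot u'}du'\int_0^\infty e^{-2s'}ds'
=\frac{\pi}{d^2}\,\frac{1-(\ba\cdot\bn_q)^2}{\sqrt{\det A_q}} .
\]
Summation over $q\in\Lambda$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Consider the closed subspace
\[
X=\{\bP\in\Hc:\bP=\bm0\text{ in }D\}.
\]
We use two standard facts about the tangential trace \cite[Chapter I, \S2]{GR}.
First, $X$ consists of the extensions by zero of the fields in
$H(\mathrm{curl},\Omega)$ with zero tangential trace. Second,
$\int_\Omega\nabla\times\bm Z\cdot\bP\,dx=\int_\Omega\bm Z\cdot\nabla\times\bP\,dx$
for $\bm Z\in H(\mathrm{curl},\Omega)$ and $\bP\in X$.

Let $\bW$ be the orthogonal projection of $\bV$ onto $X$ with respect to
$\langle\cdot,\cdot\rangle$, and put $\bU=\bV-\bW$. Then $\bU=\bV$ in $D$.
Also $\|\bU\|$ is the distance from $\bV$ to $X$, and $\bV-w\bV\in X$. Hence
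\begin{equation}\label{upper}
\|\bV\|_D^2\le\|\bU\|^2\le\|w\bV\|^2=\|\bV\|_D^2+\|w\bV\|_\Omega^2 .
\end{equation}

\begin{proposition}\label{P1}
As $\tau\to\infty$,
\begin{equation}\label{distance}
I(\tau)=\tau^2\|\bU\|^2+O(e^{-\tau T}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{maxwell}, the curls of $\bE$ and $\bH$ are continuous in $t$ with values
in $L^2(\Omega)^3$. So $\bW_e$, extended by zero, belongs to $X$, and
$\bW_m=\int_0^Te^{-\tau t}\bH\,dt$ belongs to $H(\mathrm{curl},\Omega)$.
Integrating \eqref{maxwell} against $e^{-\tau t}$ gives
\begin{align*}
\epsilon\tau\bW_e-\nabla\times\bW_m&=\tilde f(\tau)\chi_B\ba-\epsilon e^{-\tau T}\bE(T),\\
\mu\tau\bW_m+\nabla\times\bW_e&=-\mu e^{-\tau T}\bH(T).
\end{align*}
Thus $\nabla\times\bW_e\in H(\mathrm{curl},\Omega)$, and elimination of $\bW_m$ yields
\[
\frac1{\mu\epsilon}\nabla\times\nabla\times\bW_e+\tau^2\bW_e+\bff=e^{-\tau T}\bF
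\quad\text{in }\Omega,
\]
where $\bF=-\tau\bE(T)-\epsilon^{-1}\nabla\times\bH(T)$. Test this equation with
$\bW\in X$. By \eqref{weakV} and $\langle\bV,\bW\rangle=\|\bW\|^2$, the result is
\[
\tau^2\langle\bW_e,\bW\rangle=\tau^2\|\bW\|^2+e^{-\tau T}\int_\Omega\bF\cdot\bW\,dx .
\]
Next use \eqref{weakV} with $\bP=\bV-\bW_e$. Since
$\langle\bV,\bW_e\rangle=\langle\bW,\bW_e\rangle$ and
$\|\bV\|^2-\|\bW\|^2=\|\bU\|^2$, we get
\[
I(\tau)=\tau^2\left(\|\bV\|^2-\langle\bW,\bW_e\rangle\right)
=\tau^2\|\bU\|^2-e^{-\tau T}\int_\Omega\bF\cdot\bW\,dx .
\]
The last integral is bounded. Indeed, $\|\bF\|_{L^2}=O(\tau)$, while \eqref{weakV}
with $\bP=\bV$ gives
$\|\bW\|_{L^2}\le\|\bV\|\le\tau^{-2}\|\bff\|_{L^2}=O(\tau^{-1})$, as $\tilde f$ is
bounded.
\end{proof}

We can now prove Theorem \ref{T1}. The boundedness of $\tilde f$ and \eqref{hyp}
give $\tau^{-1}\log|\tilde f(\tau)|\to0$. Hence
$\tau^{-1}\log c^2\to2\sqrt{\mu\epsilon}\,\eta$ by \eqref{c}. Inserting
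Lemma \ref{L1} into \eqref{upper}, and recalling that $\delta>0$ is arbitrary, we obtain
\[
\lim_{\tau\to\infty}\frac1\tau\log\left(\tau^2\|\bU\|^2\right)
=-2\sqrt{\mu\epsilon}\,(d-\eta)>-T .
\]
So \eqref{distance} becomes $I(\tau)=\tau^2\|\bU\|^2(1+o(1))$. This proves both the
positivity of $I(\tau)$ and \eqref{F1}.\hfill$\Box$

\section{Proof of Theorem \ref{T2}}

The electric trial field gave the upper bound in \eqref{upper}. The magnetic one
gives a matching lower bound.

\begin{proposition}\label{P2}
For every $\tau>0$,
\begin{equation}\label{twosided}
3\|\bV\|_D^2-\|w\bG\|_\Omega^2\ \le\ \|\bU\|^2\ \le\ \|\bV\|_D^2+\|w\bV\|_\Omega^2 .
\end{equation}
\end{proposition}

\begin{proof}
Only the left inequality remains to be shown. Since $\bU\in\Hc$ and $w\bG$ is
Lipschitz with compact support, integration by parts in the whole space gives
\[
\int_{\R^3}\left(\kappa^{-1}(\nabla\times\bU)\cdot w\bG
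-\bU\cdot\kappa^{-1}\nabla\times(w\bG)\right)dx=0 .
\]
In $D$ we have $\bU=\bV$ and $w=1$, so by \eqref{system} the integrand is
$|\bG|^2+|\bV|^2$. The integral over $D$ is therefore $\|\bV\|_D^2$. Applying the
Cauchy--Schwarz inequality to the integral over $\Omega$, we find
\[
\|\bV\|_D^2\le\|\bU\|_\Omega\|w\bG\|_\Omega
\le\tfrac12\|\bU\|_\Omega^2+\tfrac12\|w\bG\|_\Omega^2 .
\]
Thus $\|\bU\|_\Omega^2\ge2\|\bV\|_D^2-\|w\bG\|_\Omega^2$. It remains to add
$\|\bU\|_D^2=\|\bV\|_D^2$.
\end{proof}

Lemma \ref{L2} applies to each of $\|\bV\|_D^2=\|w\bV\|_D^2$, $\|w\bV\|_\Omega^2$
and $\|w\bG\|_\Omega^2$. The two bounds in \eqref{twosided} therefore have the same
leading term, and
\[
\|\bU\|^2=\frac{c^2e^{-2\kappa d}}{\kappa^2}\left(\frac{2\pi\Sigma}{d^2}+o(1)\right).
\]
Using \eqref{c} and $\tau^2/\kappa^2=1/(\mu\epsilon)$, we deduce
\[
\frac{\tau^2e^{2\kappa(d-\eta)}}{\tilde f(\tau)^2}\;\tau^2\|\bU\|^2
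\longrightarrow\frac1{\mu\epsilon}\cdot\frac{\eta^2}{4\epsilon^2}\cdot\frac{2\pi\Sigma}{d^2}
=\frac{\pi}{2\mu\epsilon^3}\left(\frac\eta d\right)^2\Sigma .
\]
By \eqref{hyp}, the remainder in \eqref{distance}, multiplied by the same factor, is
\[
O\left(\tau^{2+2\gamma}e^{-\tau(T-2\sqrt{\mu\epsilon}\,(d-\eta))}\right)=o(1).
\]
This proves \eqref{F2}.\hfill$\Box$

\section{Concluding remarks}

The proof never divides by the leading term, which is why the case $\Sigma=0$ needs
no separate treatment. The second derivatives of $\partial D$ enter only through
the Laplace integral of Lemma \ref{L2}. The inequalities \eqref{twosided} themselves
make no use of curvature.

Two questions are not addressed here.

$\bullet$ Under its stronger hypotheses, the auxiliary Theorem 4.1 of \cite{IEM}
compares $I(\tau)$ with twice the incident energy in $D$ with a relative error
$O(\tau^{-1/2})$. Formulae \eqref{F1} and \eqref{F2} do not require a rate, and we
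have not sought one.

$\bullet$ Can the Leontovich condition be treated by similar trial fields? This
might lower the $C^4$ regularity assumed in \cite{IA}.

\end{document}
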